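\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}


\begin{document}

\title[A short proof of Delay's theorem]{A short proof of Delay's theorem on compactly supported solutions of underdetermined elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delay showed that an underdetermined elliptic equation $PU=f$ has a smooth solution supported in a given compact region, when $f$ is orthogonal to the kernel of $P^*$ and $P^*$ obeys a weighted Poincar\'e inequality near the boundary. We give a short proof of this theorem and of the accompanying gluing theorem. It uses no weighted elliptic estimate, no Schauder theory and no scaling. The ordinary elliptic estimate, applied to cutoffs, bounds each derivative of the unknown by some power of the inverse distance to the boundary, and the exponential weight absorbs every such power. Delay's second hypothesis, on the boundary regularity of the kernel of $P^*$, is not needed.
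\end{abstract}

\maketitle

\noindent{\bf Keywords:} Underdetermined elliptic PDE, compactly supported solutions, gluing.\\

\noindent{\bf MSC 2020:} 35J99, 58J05, 35B65.

\tableofcontents

\section{Introduction}

Solutions of elliptic equations tend to be rigid. This is no longer so for an underdetermined elliptic operator $P$, that is, one whose principal symbol is onto and has a nontrivial kernel. The equation $PU=0$ then has infinitely many independent compactly supported solutions \cite{BEM}, and one may hope to solve
$$PU=f$$
without leaving a prescribed region. Delay \cite{De} gave conditions under which this can be done, for operators of any order, and deduced a gluing theorem. Our purpose is to prove both results in a simpler way.

Throughout, $(M,g)$ is an arbitrary smooth Riemannian manifold and $\Omega\Subset M$ is an open set with smooth boundary. The linear differential operator $P$ has order $m\geq1$, smooth coefficients on $M$, and surjective principal symbol. It acts between two real vector bundles with metrics and compatible connections, for instance tensor bundles. We write $P^*$ for its formal adjoint, $\cK$ for the space of all smooth solutions of $P^*v=0$ on $\Omega$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. We fix a defining function $x\in C^\infty(\overline\Omega)$ of the boundary, positive in $\Omega$, and a weight
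$$\psi=x^b e^{-s/x},\qquad b\in\R,\quad s>0.$$

\begin{definition}[\cite{De}]
The \emph{Asymptotic Poincar\'e Inequality} (API) holds for $P^*$ if, for some compact set $K\subset\Omega$ and some constant $C$,
\begin{equation}\label{API}
\|\psi u\|\leq C\,\|x^{2m}\psi P^*u\|\qquad\text{for all }u\in C_c^\infty(\Omega\setminus K).
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Suppose that (API) holds. Let $f\in C_c^\infty(\Omega)$ satisfy
\begin{equation}\label{orth}
\int_\Omega\langle f,v\rangle=0\qquad\text{for all }v\in\cK.
\end{equation}
Then $PU=f$ has a solution $U$ which is smooth on $M$ and supported in $\overline\Omega$.
\end{theorem}

This is Theorem 1.3 of \cite{De}, in its precise form, Theorem 5.1 there, which fixes the sign $s>0$. Delay makes the further assumption that $\cK\subset C^{m-1}(\overline\Omega)$, which he calls the Kernel Restriction Condition (KRC). We shall not use it.

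The proof in \cite{De} follows the method introduced by Corvino \cite{Co} and developed by Corvino and Schoen \cite{CS} and by Chru\'sciel and Delay \cite{CD}. One looks for $U$ in the form $x^{4m}\psi^2P^*u$ and finds $u$ variationally. Most of the work lies in an elliptic theory for the resulting degenerate operator. It requires scales of weighted Sobolev and H\"older spaces, weighted coercivity and interpolation inequalities, an isomorphism theorem modulo a projection, and estimates obtained by rescaling balls and cubes of size $x^2$ (Sections 2--4 and the appendix of \cite{De}).

Other approaches apply under other hypotheses. Bogovski\u{\i} \cite{Bo} solved the divergence equation by an integral formula, and N\"utzi \cite{Nu} treated the de Rham complex with decay at the boundary. Isett, Mao, Oh and Tao \cite{IMOT} obtained integral formulas for all operators whose symbol has full rank at every nonzero complex covector. Hintz \cite{Hi} constructed rapidly decaying solutions for totally characteristic operators. The integral formulas give finer information than Theorem \ref{main}, but they require a special structure throughout the domain, whereas (API) concerns only a neighbourhood of $\partial\Omega$.

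Here is the idea of our proof. We keep Corvino's ansatz and the usual compactness argument for existence, but we ask only for a solution with $w=\psi u\in L^2$. In terms of $w$ the equation reads
$$PP^*w=Bw+h,$$
where $B$ has lower order and coefficients that blow up like powers of $1/x$. (Dividing by the weight in this way is common; see for example \cite{CEM}, where weighted Schauder estimates are then applied.) The weighted theory shows that each derivative of $w$ costs a factor $x^{-2}$. However, $U$ carries a spare factor $e^{-s/x}$, so \emph{any} polynomial cost will do. A polynomial bound follows in a few lines from the ordinary estimate for the fixed operator $PP^*$ on $M$, by the classical device of nested cutoffs. This observation is our contribution. We also use \eqref{orth} from the start, so that there is no projection to remove and no boundary term to discuss. We do not recover the weighted isomorphism theorem of \cite{De}, which remains useful for nonlinear problems.

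We turn to gluing. Suppose that $\Omega=\Omega_1\cap\Omega_2$, with $\Omega_1,\Omega_2$ open, and that $\partial\Omega$ is the disjoint union of $\partial_1\Omega\subset\Omega_1$ and $\partial_2\Omega\subset\Omega_2$. Integration by parts provides a vector field $J(Z,v)$, bilinear in the derivatives of $Z$ and $v$ of order at most $m-1$, such that
\begin{equation}\label{green}
\langle PZ,v\rangle-\langle Z,P^*v\rangle=\div J(Z,v).
\end{equation}
For small $\eps>0$, let $\Sigma_{i,\eps}$ be the part of $\{x=\eps\}$ close to $\partial_i\Omega$. We choose the unit normal $\nu$ to point into $\{x>\eps\}$ on $\Sigma_{1,\eps}$ and out of it on $\Sigma_{2,\eps}$. If $PZ=0$ on $\Omega_i$ and $v\in\cK$, then by \eqref{green} the flux
$$\Phi_i(Z,v)=\int_{\Sigma_{i,\eps}}\langle J(Z,v),\nu\rangle$$
does not depend on $\eps$.

\begin{definition}
Two solutions $V\in C^\infty(\Omega_1)$ and $W\in C^\infty(\Omega_2)$ of the homogeneous equation satisfy the \emph{Flux Condition} (FC) if $\Phi_1(V,v)=\Phi_2(W,v)$ for all $v\in\cK$.
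\end{definition}

Under (KRC) we may let $\eps\to0$. The fluxes become integrals over $\partial_i\Omega$, and (FC) becomes the condition of \cite[Definition 1.4]{De}. The next statement therefore contains Theorem 1.5 of \cite{De}.

\begin{theorem}\label{glue}
Suppose that (API) holds. Let $V\in C^\infty(\Omega_1)$ and $W\in C^\infty(\Omega_2)$ satisfy $PV=0$, $PW=0$ and (FC). Let $\chi\in C^\infty(\Omega_1\cup\Omega_2)$ equal $1$ near $\Omega_1\setminus\Omega$ and $0$ near $\Omega_2\setminus\Omega$. Then there is a smooth $U$, supported in $\overline\Omega$, with
$$P\big(\chi V+(1-\chi)W+U\big)=0\quad\text{on }\Omega_1\cup\Omega_2.$$
\end{theorem}

The two theorems are proved in Sections \ref{sec:weights}--\ref{sec:glue}. Section \ref{sec:ex}, which is not needed for them, recalls why (API) holds for the standard examples. This gives in particular:

\begin{corollary}\label{cor}
Theorems \ref{main} and \ref{glue} apply, on every $\Omega$, to the divergence operator on one-forms.
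\end{corollary}

\section{Weights and tempered sections}\label{sec:weights}

We call a smooth section $w$ over $\Omega$ \emph{tempered} if for each $j\geq 0$ there are $C$ and $N$ such that $|\nabla^jw|\leq Cx^{-N}$. A differential operator $\sum_j A_j\nabla^j$ on $\Omega$ is tempered if its coefficients $A_j$ are. Sections that are smooth on $\overline\Omega$ and real powers of $x$ are tempered. By the Leibniz rule, tempered operators are stable under composition and preserve tempered sections.

Let $\rho=x^c\psi^{\pm1}$ with $c\in\R$. Then $\rho^{-1}\nabla(\rho w)=\nabla w+d\log\rho\otimes w$, and the one-form $d\log\rho$ is tempered. This has two consequences.

\begin{itemize}
\item[(a)] If $D$ is an operator of order $r$ with smooth coefficients on $M$, then $\rho^{-1}D\rho-D$ is a tempered operator of order less than $r$.
\item[(b)] If $Z$ is tempered, then $\psi Z$, extended by zero, is smooth on $M$. Indeed, by (a) each $\nabla^j(\psi Z)$ is $O(x^{-N}e^{-s/x})$ for some $N$, and so tends to zero at $\partial\Omega$.
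\end{itemize}

For $k\in\Z$ we denote by $\|\cdot\|_k$ the ordinary $H^k$ norm, computed in a fixed finite atlas of a compact neighbourhood of $\overline\Omega$. All cutoff functions are supported in this neighbourhood, and $\theta\prec\theta'$ means that $\theta'=1$ near $\supp\theta$. Besides the theorems of Rellich and Sobolev, the only analytic result we quote is interior elliptic regularity \cite[Chapter 5, \S11]{Ta}:

\begin{theorem}\label{ell}
Let $L$ be an operator of order $r$, with smooth coefficients and injective principal symbol on an open set $O$. Let $\theta\prec\theta'$ belong to $C_c^\infty(O)$, and let $k\geq1$. There is a constant $C$ with the following property. If $w\in L^2_{\rm loc}(O)$ and $\theta'Lw\in H^{k-r}$, then $\theta w\in H^k$ and
$$\|\theta w\|_k\leq C\big(\|\theta'Lw\|_{k-r}+\|\theta'w\|_0\big).$$
In particular $w$ is smooth wherever $Lw$ is.
\end{theorem}

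(The case of an injective symbol follows from that of an invertible one, applied to $L^*L$.)

\section{Existence}

On $\Omega$ consider the operator
$$T=x^{2m}\psi\,P^*\,\psi^{-1},\qquad\text{with formal adjoint}\qquad T^*=\psi^{-1}P\,x^{2m}\psi .$$
Its symbol is injective, and (API) says that $\|w\|\leq C\|Tw\|$ for $w\in C_c^\infty(\Omega\setminus K)$.

\begin{proposition}\label{exist}
Under the hypotheses of Theorem \ref{main}, the equation $T^*Tw=\psi^{-1}f$ has a distributional solution $w\in L^2(\Omega)$.
\end{proposition}

\begin{proof}
The sections $w\in L^2(\Omega)$ with $Tw\in L^2(\Omega)$ form a Hilbert space for the norm $(\|w\|^2+\|Tw\|^2)^{1/2}$. Let $\cH$ be the closure of $C_c^\infty(\Omega)$ in this space. Let $\cN$ be the kernel of $T$ in $\cH$, and $\cN^\perp$ its orthogonal complement in $\cH$.

Choose $\theta\prec\theta'$ in $C_c^\infty(\Omega)$ with $\theta=1$ near $K$. By Theorem \ref{ell} for $L=T$, the map $w\mapsto\theta'w$ is bounded from $\cH$ to $H^m$. By Rellich's theorem it is compact from $\cH$ to $H^{m-1}$. For $w\in C_c^\infty(\Omega)$, apply (API) to $(1-\theta)w$. Since
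$$T\big((1-\theta)w\big)=(1-\theta)Tw-[T,\theta](\theta'w)$$
and $[T,\theta]$ has order at most $m-1$, we obtain
\begin{equation}\label{peetre}
\|w\|\leq\|(1-\theta)w\|+\|\theta w\|\leq C\big(\|Tw\|+\|\theta'w\|_{m-1}\big).
\end{equation}
By density this holds on $\cH$.

The usual argument (see \cite{Pe}) now gives $\|w\|\leq C\|Tw\|$ on $\cN^\perp$. Indeed, otherwise there are $w_j\in\cN^\perp$ with $\|w_j\|=1$ and $\|Tw_j\|\to0$. A subsequence converges weakly in $\cH$, and its limit lies in $\cN\cap\cN^\perp=\{0\}$. Along this subsequence $\|\theta'w_j\|_{m-1}\to0$ by compactness, which contradicts \eqref{peetre}.

Thus $\|Tw\|$ is an equivalent Hilbert norm on $\cN^\perp$. The Riesz representation theorem gives $w\in\cN^\perp$ such that
$$\int_\Omega\langle Tw,Tz\rangle=\int_\Omega\langle f,\psi^{-1}z\rangle$$
for all $z\in\cN^\perp$. If $z\in\cN$, then $\psi^{-1}z\in\cK$ (it is smooth by Theorem \ref{ell}), so both sides vanish by \eqref{orth}. The identity therefore holds for all $z\in\cH$, and in particular for all $z\in C_c^\infty(\Omega)$.
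\end{proof}

\section{Regularity}

The next statement takes the place of all the weighted estimates.

\begin{proposition}\label{reg}
Let $B$ be a tempered operator of order less than $2m$ and let $h$ be a tempered section. If $w\in L^2(\Omega)$ solves $PP^*w=Bw+h$ in $\Omega$, then $w$ is tempered.
\end{proposition}

\begin{proof}
The operator $L=PP^*$ is elliptic on $M$. By Theorem \ref{ell} for $L-B$, the section $w$ is smooth in $\Omega$. The same theorem for $L$, with cutoffs equal to $1$ near $\overline\Omega$, gives
\begin{equation}\label{fixed}
\|z\|_{k+1}\leq C_k\big(\|Lz\|_{k+1-2m}+\|z\|_0\big)\qquad\text{for all }z\in C_c^\infty(\Omega),\ k\geq0.
\end{equation}
The constant does not depend on how close the support of $z$ comes to $\partial\Omega$.

Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $0<\eps\leq1$ put $\eta_\eps=\eta(x/\eps)$ and $w_\eps=\eta_\eps w\in C_c^\infty(\Omega)$. Since $w=w_{\eps/3}$ near $\supp\eta_\eps$, we have
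$$Lw_\eps=B_\eps w_{\eps/3}+\eta_\eps h,\qquad\text{where}\quad B_\eps=[L,\eta_\eps]+\eta_\eps B.$$
The operator $B_\eps$ has order at most $2m-1$. Its coefficients and the section $\eta_\eps h$ are supported in $\{x\geq\eps\}$, and each of their $C^j$ norms is bounded by a constant times a power of $1/\eps$. The same is then true of the norm of $B_\eps:H^k\to H^{k+1-2m}$ and of $\|\eta_\eps h\|_{k+1-2m}$. Also $\|w_\eps\|_0$ is bounded, because $w\in L^2$. Hence \eqref{fixed} gives
$$\|w_\eps\|_{k+1}\leq C_k'\,\eps^{-N_k}\big(\|w_{\eps/3}\|_k+1\big),$$
with $C_k'$ and $N_k$ independent of $\eps$.

By induction on $k$, each $\|w_\eps\|_k$ is bounded by a constant times a power of $1/\eps$. By the Sobolev embedding theorem, so is each $\sup|\nabla^jw_\eps|$. At a point $p$ close to $\partial\Omega$, take $\eps=x(p)/3$. Then $w=w_\eps$ near $p$, so $|\nabla^jw(p)|\leq Cx(p)^{-N}$, with $C$ and $N$ independent of $p$.
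\end{proof}

\section{Compactly supported solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be given by Proposition \ref{exist}. With $\rho=x^{4m}\psi$, property (a) shows that
$$x^{-4m}\,T^*T=(\rho^{-1}P\rho)(\psi P^*\psi^{-1})=PP^*-B,$$
where $B$ is tempered and has order less than $2m$. So
$$PP^*w=Bw+x^{-4m}\psi^{-1}f.$$
The last term belongs to $C_c^\infty(\Omega)$, and Proposition \ref{reg} shows that $w$ is tempered. By (a) the operator $T$ is tempered, so $x^{2m}Tw$ is tempered as well. By (b), the section
$$U=\psi\,x^{2m}Tw,$$
extended by zero, is smooth on $M$. In $\Omega$ we have $PU=\psi\,T^*Tw=f$. Outside $\Omega$, the source $f$ and all the derivatives of $U$ vanish.
\end{proof}

\begin{remark}
The value of the exponent $2m$ in \eqref{API} played no role. If \eqref{API} holds with $x^{\mu}$ in place of $x^{2m}$, for some $\mu\in\R$, the same proof works with $T=x^\mu\psi P^*\psi^{-1}$. Also, \eqref{orth} was used only for those $v\in\cK$ with $\psi v\in L^2(\Omega)$.
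\end{remark}

\begin{remark}
Suppose that the compactly supported source $f$ is only of class $C^{k,\alpha}$, with $0<\alpha<1$. Proposition \ref{exist} is unchanged, and $w$ is smooth away from $\supp f$. If $\theta\in C_c^\infty(\Omega)$ equals $1$ near $\supp f$, then Proposition \ref{reg} applies to $(1-\theta)w$. So $U$ is smooth on $M\setminus\supp f$, and interior Schauder regularity near $\supp f$ gives $U\in C^{k+m,\alpha}(M)$. This is the differentiability obtained in \cite[Theorem 6.1]{De}.
\end{remark}

\section{The gluing}\label{sec:glue}

The reduction to Theorem \ref{main} is that of \cite{De}, carried out on the level sets of $x$.

\begin{proof}[Proof of Theorem \ref{glue}]
The section $Z=\chi V+(1-\chi)W$ is smooth on $\Omega_1\cup\Omega_2$. It equals $V$ near $\Omega_1\setminus\Omega\supset\partial_1\Omega$ and $W$ near $\Omega_2\setminus\Omega\supset\partial_2\Omega$. Hence $PZ$ has compact support in $\Omega$. For $v\in\cK$ and small $\eps$, \eqref{green} and (FC) give
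$$\int_\Omega\langle PZ,v\rangle=\int_{\{x\geq\eps\}}\div J(Z,v)=\Phi_2(W,v)-\Phi_1(V,v)=0.$$
Theorem \ref{main}, applied to $f=-PZ$, provides $U$.
\end{proof}

\section{The basic example}\label{sec:ex}

For the reader's convenience we recall the argument of \cite[Section 8]{De}, which rests on \cite[Proposition C.4]{CD}.

\begin{proposition}
Suppose that $P^*=A\nabla^m+Q$, where $A$ is a smooth injective bundle map and $Q$ has order less than $m$. Then (API) holds.
\end{proposition}

\begin{proof}
Let $u$ be smooth and compactly supported in $\{0<x<\delta\}$. Integrating the divergence of $x^2\psi^2|u|^2\nabla x$ gives
$$\int_\Omega\big(2s|dx|^2+O(x)\big)\psi^2|u|^2=-2\int_\Omega x^2\psi^2\langle\nabla_{\nabla x}u,u\rangle.$$
For small $\delta$, the Cauchy--Schwarz inequality yields $\|\psi u\|\leq C\|x^2\psi\nabla u\|$. Apply this to $\nabla^ju$ with the weight $x^{2j}\psi$, for $j=0,\dots,m-1$. With constants independent of small $\delta$, we find
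$$S:=\sum_{j<m}\|x^{2j}\psi\nabla^ju\|\leq C\|x^{2m}\psi\nabla^mu\|\leq C'\big(\|x^{2m}\psi P^*u\|+\delta^2S\big).$$
When $\delta$ is small the last term is absorbed, and \eqref{API} follows with $K=\{x\geq\delta\}$.
\end{proof}

The case $P^*=d$ is Corollary \ref{cor}. Inequality \eqref{API} is also known for the Killing operator \cite{CD} and, in dimension at least three, for the conformal Killing operator \cite[Section 9]{De}. Theorems \ref{main} and \ref{glue} thus apply to divergence-free symmetric tensors and to TT-tensors, and no study of the boundary behaviour of $\cK$ is required.

\end{document}
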